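\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{brouwer}{Brouwer's lemma}

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Periodic points of BS-actions on the torus.]{\bf Periodic points of
Baumslag-Solitar actions on the torus: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $h$ be homeomorphisms of $\TT^2$ with $hfh^{-1}=f^n$, $n\geq 2$, so
that they define an action of the Baumslag-Solitar group $BS(1,n)$. Guelman and
Liousse proved that, for a faithful action, some power $f^N$ is isotopic to the
identity, has a lift with rotation set $\{(0,0)\}$, and fixes a minimal set of
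the action pointwise. In particular, no faithful action on $\TT^2$ is minimal.

We give a short proof of this theorem, with an explicit $N$ and without assuming
faithfulness. The fixed point comes from the pigeonhole principle: in the
universal cover there are orbit segments of length $n^k$ whose convex hulls have
area $o(n^k)$. The only dynamical result that we quote is Brouwer's lemma of 1912.
\end{abstract}

\maketitle

\section{Introduction and statements}

The algebraic structure of a group can force its actions on a surface to have
fixed points. Classical instances are the theorems of Lima \cite{Li} on commuting
flows and of Bonatti \cite{Bo} on commuting diffeomorphisms close to the identity.
They require a non-zero Euler characteristic, and translations show that they
fail on the torus.

This note concerns the solvable group
$$BS(1,n)=\langle a,b \mid aba^{-1}=b^n\rangle,\qquad n\geq 2 .$$
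An action of this group, or {\bf BS-action}, is a pair of homeomorphisms $f,h$
such that $hfh^{-1}=f^n$. A {\bf BS-minimal set} is a non-empty closed set which
is invariant under the group $\langle f,h\rangle$ and is minimal for these
properties. We write $\fix(g)$ for the set of fixed points of a map $g$.

On the circle, every faithful $C^1$ BS-action has a finite orbit (see \cite{BW}
for the $C^2$ case and \cite{GL1} in general). On $\TT^2=\RR^2/\ZZ^2$, Guelman and
Liousse \cite{GL} found smooth faithful actions with no finite orbit, and others
in which $f$ has no fixed point. Their main general result on the torus,
\cite[Theorem 3]{GL}, says that a power of $f$ nevertheless always has a fixed
point. Later work on toral BS-actions \cite{AGX,AGRX} quotes it as a starting
point. We prove it in the following form, where $A_g\in GL(2,\ZZ)$ is the matrix
induced by $g$ in homology.

\begin{theo}\label{main}
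Let $f,h$ be homeomorphisms of $\TT^2$ with $hfh^{-1}=f^n$, $n\geq2$. Then $A_f$
has finite order $r$, and $N=r\,|\det(nI-A_h)|$ is a positive integer. The map
$f^N$ is isotopic to the identity and has a lift $F$ to $\RR^2$ such that:
\begin{enumerate}
\item the rotation set of $F$ is $\{(0,0)\}$;
\item $F$ has a fixed point.
\end{enumerate}
In particular, $\fix(f^N)$ is non-empty.
\end{theo}

To pass from fixed points to minimal sets one uses the next statement, which is
essentially contained in \cite[Theorem 4]{GL}. We include its short proof.

\begin{theo}\label{minimal}
Consider a BS-action on a compact metric space, and let $N\geq1$. Every closed
invariant set that meets $\fix(f^N)$ contains a BS-minimal set included in
$\fix(f^N)$.
\end{theo}

\begin{coro}\label{nomin}
For every BS-action on $\TT^2$ and $N$ as in Theorem \ref{main}, the set
$\fix(f^N)$ contains a BS-minimal set. No faithful action of $BS(1,n)$ by
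homeomorphisms of $\TT^2$ is minimal.
\end{coro}

Let us compare our proof of Theorem \ref{main} with the one in \cite{GL}. There
are three things to show.

\begin{itemize}
\item {\it $A_f$ has finite order.} In \cite{GL} this is a case analysis of
normal forms, and in \cite{AGX} it is deduced from the absence of distortion in
mapping class groups. We use one congruence.

\item {\it The rotation set is a point.} In \cite{GL} this rests on the
convexity theorem of Misiurewicz and Ziemian \cite{MZ}: a determinant excludes
sets with interior and a trace excludes segments. We observe that the rotation
set is a bounded invariant set of a hyperbolic linear map, so convexity is not
needed.

\item {\it There is a fixed point.} In \cite{GL} this combines the description of
the rotation set by ergodic measures \cite{MZ} with Franks' theorem that an
ergodic measure with zero rotation vector forces a fixed point \cite{Fr2}. We
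replace both by an area count. Invariant measures and disk chains do not appear.
Of the Brouwer theory behind Franks' theorem, we keep only the fact that an
orientation preserving plane homeomorphism with a periodic point has a fixed
point.
\end{itemize}

Several ingredients come from earlier work. The linear relation satisfied by the
rotation set, and the idea of playing $\det A_h=\pm1$ against $n$, are from
\cite{GL}, as is the nested intersection that proves Theorem \ref{minimal}. The
relation $HFH^{-1}=F^n$ between lifts appears in \cite{AGX}, where it is deduced
from the theorem of Guelman and Liousse; here it is obtained first.
Displacement estimates along the eigendirections of $h$ are used in
\cite{AGX,AGRX}, and \cite{AGRX} gets a fixed point from Brouwer's theorem when
$h$ is an irrational rotation of the plane. Our congruence is a variant of
Minkowski's argument on torsion in congruence subgroups. Lemma \ref{sep} is the
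classical free disk lemma with its usual perturbation proof (compare
\cite{Bn,Fa,Fr1}). The step that we believe to be new is the area estimate of
Lemma \ref{thin}, which treats all isotopy classes of $h$ at once.

Section \ref{def} fixes the notation and states the classical facts that we use.
Section \ref{rot} constructs $F$ and computes its rotation set. The proof of
Theorem \ref{main} is completed in Section \ref{fixed}. Theorem \ref{minimal} and
Corollary \ref{nomin} are proved in Section \ref{min}.

\section{Definitions and classical facts}\label{def}

\subsection{Lifts of torus homeomorphisms.}
We write $T_P$ for the translation by $P$. If $G$ lifts a homeomorphism $g$ of
$\TT^2$, then $GT_P=T_{A_gP}\,G$ for all $P\in\ZZ^2$. Hence $G-A_g$ is
$\ZZ^2$-periodic, and so bounded. The map $g\mapsto A_g$ is a group morphism, and
$g$ is isotopic to the identity if and only if $A_g=I$ (see \cite{Ep}). In that
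case $G$ commutes with the integer translations and preserves orientation.

\subsection{Rotation set.}\label{rotdef}
Let $F$ lift a homeomorphism isotopic to the identity, and put
$\Delta_m(x)=F^m(x)-x$. The {\bf rotation set} $\rho(F)$ is the set of all limits
of sequences $\Delta_{m_i}(x_i)/m_i$ with $x_i\in\RR^2$ and $m_i\to\infty$.

The vectors $\Delta_m(x)/m$ have norm at most $\sup|\Delta_1|<\infty$. Therefore
$\rho(F)$ is non-empty and bounded, and if $\rho(F)=\{(0,0)\}$ then
$\sup_x|\Delta_m(x)|=o(m)$. We need no other property of rotation sets.

\subsection{Two facts about the plane.}
Let $B_s$ be the closed disk of radius $s$ centered at the origin, and let $K$ be
a convex polygon, possibly reduced to a segment or a point. The set $K+B_s$
consists of $K$, a rectangle of width $s$ on each side, and circular sectors that
add up to one disk (Steiner's formula). The perimeter of $K$ is at most
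$4\diam K$, since $K$ lies in a square of side $\diam K$. Thus
\begin{equation}\label{steiner}
\area(K+B_s)\leq \area(K)+4s\diam K+\pi s^2 .
\end{equation}

The second fact is due to Brouwer \cite{Br}; see \cite{Bn,Fa} for short proofs.

\begin{brouwer}
If an orientation preserving homeomorphism of $\RR^2$ has a periodic point, then
it has a fixed point.
\end{brouwer}

\section{Lifting the relation and computing the rotation set.}\label{rot}

In this section we prove all of Theorem \ref{main} except item (2). Throughout
Sections \ref{rot} and \ref{fixed}, we set $A=A_h$ and fix a lift $H$ of $h$.

The eigenvalues of $A$ are the roots of $t^2-(\operatorname{tr}A)\,t\pm1$.
Non-real roots have modulus $1$, and $\pm n$ is not a root because $n$ does not
divide $1$. So {\it $A$ has no eigenvalue of modulus $n$}. In particular,
$q=|\det(nI-A)|$ is a positive integer.

\begin{prop}\label{lift}
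The matrix $A_f$ has finite order $r$. For $N=rq$, the map $f^N$ is isotopic to
the identity and has a lift $F$ with $HFH^{-1}=F^n$.
\end{prop}

\begin{proof}
Since $GL(2,\ZZ/n\ZZ)$ is finite, some positive power $M$ of $A_f$ satisfies
$M\equiv I \pmod n$. If $M\equiv I\pmod{n^k}$ with $k\geq1$, the binomial formula
gives $M^n\equiv I\pmod{n^{k+1}}$, and so
$$M=A^{-1}M^nA\equiv I\pmod{n^{k+1}}.$$
By induction $M\equiv I\pmod{n^k}$ for every $k$, that is, $M=I$. Hence $A_f$ has
finite order $r$, and $f^r$ and $f^N$ are isotopic to the identity.

Let $G$ lift $f^r$. Both $HGH^{-1}$ and $G^n$ lift $f^{rn}$, so
$HGH^{-1}=T_QG^n$ for some $Q\in\ZZ^2$. By Cramer's rule, $P=q(nI-A)^{-1}Q$ is an
integer vector. Then $F=T_PG^q$ lifts $f^N$, and
\[
HFH^{-1}=T_{AP+qQ}\,G^{nq}=T_{nP}\,G^{nq}=F^n. \qedhere
\]
\end{proof}

We fix this lift $F$. The maps $F^jH-A$, for $0\leq j<n$, are bounded by some
constant $C$. Since $F^{nm+j}H=F^jHF^m$, we obtain the estimate on which the rest
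of the proof is based:
\begin{equation}\label{key}
\big|F^{nm+j}(Hx)-A\,F^m(x)\big|\leq C
\qquad (x\in\RR^2,\ m\geq0,\ 0\leq j<n).
\end{equation}

\begin{prop}\label{zero}
$\rho(F)=\{(0,0)\}$.
\end{prop}

\begin{proof}
Applying \eqref{key} twice, once with $m=j=0$, we get
$$|\Delta_{nm+j}(Hx)-A\Delta_m(x)|\leq 2C.$$
Hence, uniformly in $x\in\RR^2$ and $0\leq j<n$,
$$\frac{\Delta_{nm+j}(Hx)}{nm+j}-\frac An\cdot\frac{\Delta_m(x)}{m}
\longrightarrow 0\qquad\text{as } m\to\infty .$$
Every point has the form $Hx$, every positive integer has the form $nm+j$, and
$A$ is invertible. It follows that $\rho(F)=(A/n)\,\rho(F)$.

So for $v\in\rho(F)$ the whole orbit $\{(A/n)^kv : k\in\ZZ\}$ is bounded. As
$A/n$ has no eigenvalue of modulus $1$, this forces $v=0$.
\end{proof}

\section{Existence of a fixed point.}\label{fixed}

The aim here is item (2) of Theorem \ref{main}. We show that some orbit segments
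of $F$ occupy little area, and that this cannot happen without a fixed point.

For $k\geq0$, let $K_k$ be the convex hull of the orbit segment
$$O_k=\{F^m(H^k(0)) : 0\leq m<n^k\}.$$

\begin{lemm}\label{thin}
For every $s>0$, $\area(K_k+B_s)=o(n^k)$ as $k\to\infty$.
\end{lemm}

\begin{proof}
By Proposition \ref{zero} and \S\ref{rotdef},
$$\diam K_k\leq\max_{0\leq m<n^k}\ \sup_x|\Delta_m(x)|=o(n^k).$$
Taking $x=H^k(0)$ in \eqref{key} gives $O_{k+1}\subset AO_k+B_C$. Since
$AK_k+B_C$ is convex,
$$K_{k+1}\subset AK_k+B_C .$$
The polygon $AK_k$ has the same area as $K_k$, because $\det A=\pm1$, and its
diameter is at most $\|A\|\diam K_k=o(n^k)$. So \eqref{steiner} gives
$$\area(K_{k+1})\leq\area(K_k)+o(n^k).$$
Summing these inequalities and using $1+n+\dots+n^{k-1}<n^k$, we find
$\area(K_k)=o(n^k)$. A second application of \eqref{steiner} finishes the proof.
\end{proof}

\begin{lemm}\label{sep}
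Let $G$ be an orientation preserving homeomorphism of $\RR^2$ and let $\delta>0$.
If $|G(x)-x|\geq\delta$ for all $x$, then $|G^m(x)-x|\geq\delta$ for all $x$ and
all $m\geq1$.
\end{lemm}

\begin{proof}
Otherwise some open disk $D$ of diameter $\delta$ contains a point $x$ and one of
its forward iterates. Let $m\geq1$ be the least integer with $G^m(x)\in D$. Choose
a homeomorphism $\varphi$ of $\RR^2$ which is the identity outside $D$ and sends
$G^m(x)$ to $x$. Then $\varphi G$ preserves orientation and $(\varphi G)^m(x)=x$.
But $\varphi$ moves each point by less than $\delta$, so $\varphi G$ has no fixed
point. This contradicts Brouwer's lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
By Propositions \ref{lift} and \ref{zero}, only item (2) remains. Suppose that
$F$ has no fixed point. The function $|F(x)-x|$ is continuous and
$\ZZ^2$-periodic, so it has a minimum $\delta>0$. By Lemma \ref{sep}, $O_k$
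consists of $n^k$ points at mutual distance at least $\delta$. The open disks of
radius $\delta/2$ around them are disjoint, so
$$\area(K_k+B_{\delta/2})\geq \frac{\pi\delta^2}{4}\,n^k
\qquad\text{for all } k .$$
This contradicts Lemma \ref{thin}. \hfill$\square$

\section{A BS-minimal set inside $\fix(f^N)$.}\label{min}

We end with the two statements about minimal sets.

\medskip

\noindent{\bf Proof of Theorem \ref{minimal}.}
Let $Y$ be closed and invariant, with $E=Y\cap\fix(f^N)$ non-empty. We have
$f(E)=E$, and the relation $f^Nh^{-1}=h^{-1}f^{nN}$ gives $h^{-1}(E)\subset E$.
The non-empty compact sets $h^{-k}(E)$, $k\geq0$, therefore decrease to a
non-empty compact set $E_\infty\subset E$ with $h(E_\infty)=E_\infty$. The map $f$
sends each $h^{-k}(E)$ onto itself, since $fh^{-k}=h^{-k}f^{n^k}$. So $E_\infty$
is invariant under $\langle f,h\rangle$, and by Zorn's lemma it contains a
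BS-minimal set. \hfill$\square$

\medskip

\noindent{\bf Proof of Corollary \ref{nomin}.}
By Theorem \ref{main}, we can apply Theorem \ref{minimal} with $Y=\TT^2$. This
gives a BS-minimal set in $\fix(f^N)$. If the action is minimal, this set is
$\TT^2$, so $f^N$ is the identity. Since $b$ has infinite order in $BS(1,n)$, the
action is not faithful. \hfill$\square$

\end{document}
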